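\documentclass[amsmath,amssymb,amsfonts,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{slashed}
\newcommand{\kh}{\hat{\bm k}}
\newcommand{\ph}{\hat{\bm p}}
\newcommand{\rh}{\hat{\bm r}}
\newcommand{\nh}{\hat{\bm n}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{T-odd interactions of the top-quark from spin correlations with a recoil jet\\ at the Large Hadron Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the optimal observable for the chromo-electric dipole moment of the top-quark in $pp\to t\bar t$ can be surpassed by measuring the azimuth of one initial-state jet. The jet polarises an incoming gluon linearly. This exposes an interference with QCD which grows with the pair mass $M$ and which cancels in every observable that ignores the recoil direction. We derive the joint distribution of the jet azimuth and the two lepton directions in closed form, at tree level and in the collinear limit. We then prove that its Fisher information exceeds that of the $2\to2$ optimal observable for any parton densities, pair mass and non-forward production angle. At $90^\circ$ the ratio grows at least like $M^2/\ln M$. For gluon fusion at $90^\circ$ and a polarisation of $80\%$, it exceeds $1.5$, $2.0$ and $3.2$ per tagged event at $M=489$, $692$ and $1038$~GeV. All results are analytical and at parton level.
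\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The $CP$-violation of the Standard Model (SM) is too weak to account for the baryon asymmetry of the Universe, and its effect on top-pair production is negligible. A $CP$-odd signal in this process would therefore point to a new interaction. The leading candidate is a chromo-electric dipole moment (CEDM) of the top-quark. Tiwari and Gupta \cite{TG} studied it through eight T-odd correlations $\mathcal C_1,\dots,\mathcal C_8$ of the lepton, $b$-quark and beam momenta. They found $\mathcal C_1=\epsilon(p_b,p_{\bar b},p_{l^+},p_{l^-})$ to be the most sensitive, and quoted a reach of order $10^{-5}~{\rm GeV}^{-1}$ in the coupling $d_g/\Lambda$ at the HL-LHC.

The CEDM has been examined with many other observables. Triple products were analysed in Refs.~\cite{AV,GMV} and measured by CMS \cite{CMS}, Ref.~\cite{BHS} gave a complete set of spin correlations, Refs.~\cite{Lamba,Erdogan} used quantum tomography, Ref.~\cite{MaLi} considered the toponium region, and Ref.~\cite{Bahl} trained equivariant networks. Optimal observables \cite{AS} were applied to the CEDM in Ref.~\cite{AAS}. Recently Perelstein, Shaik and Youn \cite{PSY} built the optimal observable from the pair mass, the production angle and the two lepton directions. Their HL-LHC projection at 95\% C.L. corresponds to $|d_g/\Lambda|\simeq7\times10^{-6}~{\rm GeV}^{-1}$. That observable saturates the Cram\'er--Rao bound of the $2\to2$ process, so no other function of the same variables can improve on it. We take it as our benchmark.

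In this article we go past that bound by using one more variable, the azimuth of the jet against which the pair recoils. We obtain the distribution in this variable in closed form and identify a new T-odd correlation whose asymmetry grows with energy. We then prove an explicit, strictly positive lower bound on the information gained over the benchmark.

Several ingredients are known. Linearly polarised photons were proposed as a probe of the top electric dipole moment in Refs.~\cite{CH,BCK}. Linearly polarised gluons in heavy-quark pair production were studied within the SM in Refs.~\cite{Boer,CGT,Guo}. Forward-jet azimuths are a standard $CP$ probe of the Higgs boson \cite{PRZ}. The recovery of a helicity-suppressed interference through an azimuthal angle goes back to Refs.~\cite{DS,PRW}. To our knowledge, the joint dependence of the CEDM signal on the recoil azimuth and both top spins, and the resulting gain over the optimal observable, have not been given before.

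The article is organised as follows. Section~\ref{obs} sets up the model, derives the distribution and introduces the new correlation. Section~\ref{sens} proves the bounds on the sensitivity and evaluates them. Section~\ref{summary} collects the results and their limitations.

\section{T-odd correlations and top-pair production with a recoil jet}\label{obs}

We use the interaction of Ref.~\cite{TG},
\begin{equation}\label{lag}
\mathcal L_{int}=-i\frac{g_s}{2}\,\frac{d_g}{\Lambda}\,\bar t\,\sigma^{\mu\nu}\gamma_5\,G_{\mu\nu}\,t ,\qquad d\equiv m\,\frac{d_g}{\Lambda},
\end{equation}
where $m$ is the top mass, $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$ and $D_\mu=\partial_\mu+ig_sG^a_\mu T^a$. The process is $pp\to t\bar t j$ with dileptonic SM decays. Throughout we work at tree level, in the narrow-width approximation and to first order in $d$. We keep the leading power in the jet transverse momentum $k_T$, with the other variables held fixed.

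In the pair rest frame, let $\kh$ be the top direction and $\ph$ the direction of the beam that emitted the jet. With $M$ the pair mass and $\theta$ the production angle, we write
\begin{equation}
\gamma=\frac{M}{2m}=\frac1{\sqrt{1-\beta^2}},\qquad y=\cos\theta,\qquad s=\sin\theta,\qquad z=\beta y,\qquad \tau=\beta^2s^2 ,
\end{equation}
and assume $0<\beta<1$ and $s>0$. The remaining axes are
\begin{equation}
\rh=\frac{\ph-y\kh}{s},\qquad \nh=\frac{\ph\times\kh}{s},\qquad \hat{\bm x}=\frac{\kh-y\ph}{s}.
\end{equation}
The transverse direction of the jet is $\bm e=\hat{\bm x}\cos\phi+\nh\sin\phi$, so $\phi$ is its azimuth relative to the production plane.

The unit vectors $\bm a$ and $\bm b$ are the directions of $l^+$ and $l^-$ in the $t$ and $\bar t$ rest frames. The polarised decay rate is the unpolarised one multiplied by $1+\bm s_t\cdot\bm a$, and by $1-\bm s_{\bar t}\cdot\bm b$ for the anti-top \cite{JK}. The other decay variables therefore carry no further information on $d$.

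We first need the polarisation of the gluon. Suppose a parton $i=g,q$ emits the jet and passes a fraction $\xi$ of its momentum to a gluon. By collinear factorisation \cite{CS}, that gluon enters the hard process with a polarisation matrix proportional to
\begin{equation}
\tfrac12P_{gi}(\xi)\,\bm 1+C_i\,\frac{1-\xi}{\xi}\,(2\bm e\bm e-\bm 1).
\end{equation}
Here $C_g=3$, $C_q=4/3$, and
\[
P_{gg}=2C_g\frac{(1-\xi+\xi^2)^2}{\xi(1-\xi)},\qquad P_{gq}=C_q\frac{1+(1-\xi)^2}{\xi}.
\]
The gluon is thus polarised along $\bm e$. Its degree of polarisation $P$ is a mean, weighted by the parton densities, of the values for $i=g$ and $i=q$. Hence, for any parton densities,
\begin{equation}\label{Pbound}
\frac{(1-\xi)^2}{(1-\xi+\xi^2)^2}\;\le\;P\;\le\;\frac{2(1-\xi)}{1+(1-\xi)^2}\;<\;1 .
\end{equation}
The two values are in this order because $2(1-\xi+\xi^2)^2-(1-\xi)[1+(1-\xi)^2]=\xi^2(3-3\xi+2\xi^2)>0$.

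In particular, $P>0.8$ whenever $\xi\le0.28$. The fraction $\xi$ is measurable, since the jet and the pair are separated in rapidity by $\ln[M(1-\xi)/(\xi k_T)]$. For $M=700$~GeV, $\xi=0.28$ and $k_T=30$--$100$~GeV this separation is about $3$--$4$ units. When a quark enters the hard process there is no dependence on $\phi$.

We next compute $g(p_1)g(p_2)\to t(k_1)\bar t(k_2)$, with polarisations $\varepsilon_i=(0,\bm e_i)$ transverse to the beam. The amplitude is $g_s^2(T^aT^b\mathcal M_{12}+T^bT^a\mathcal M_{21})$, where
\begin{equation}\label{M12}
\mathcal M_{12}=\bar u\left[\frac{\Gamma_1(\slashed k_1-\slashed p_1+m)\Gamma_2}{2k_1\cdot p_1}
-\frac{\varepsilon_1\cdot\varepsilon_2}{M^2}\big(1+\Xi(\slashed p_1+\slashed p_2)\big)(\slashed p_1-\slashed p_2)
+\frac{\Xi}{2}[\slashed\varepsilon_1,\slashed\varepsilon_2]\right]v .
\end{equation}
We have defined $\Xi=id\gamma_5/m$, $\Gamma_i=\slashed\varepsilon_i+\Xi f_i$ and $f_i=\slashed p_i\slashed\varepsilon_i$. The three terms are top exchange, the $s$-channel gluon and the $t\bar tgg$ contact vertex. By the Dirac equation, the numerator of the first term equals, to first order in $d$,
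\begin{equation}
(2\varepsilon_1\cdot k_1+f_1)\slashed\varepsilon_2+2\Xi\,\big[f_1f_2+(\varepsilon_2\cdot k_1)f_1+(\varepsilon_1\cdot k_1)f_2\big].
\end{equation}
Introduce
\begin{equation}
\eta=\bm e_1\cdot\bm e_2,\qquad\zeta=\ph\cdot(\bm e_1\times\bm e_2),\qquad\kappa_i=\kh\cdot\bm e_i,\qquad\bm w=\kappa_2\bm e_1+\kappa_1\bm e_2 ,
\end{equation}
together with $\bm\alpha=\gamma^0\bm\gamma=\gamma_5\bm\Sigma$. Then $k_1\cdot p_1=M^2(1-z)/4$, $\varepsilon_i\cdot k_1=-M\beta\kappa_i/2$, and
\begin{equation}
f_{1,2}=-\frac M2\big[\bm\alpha\cdot\bm e_{1,2}\pm i\bm\Sigma\cdot(\ph\times\bm e_{1,2})\big],\qquad
f_1f_2=\frac{M^2}{2}(1+\bm\alpha\cdot\ph)(\eta+i\zeta\,\bm\Sigma\cdot\ph).
\end{equation}
Using also $\bar u\gamma^0v=0$ and $\kappa_2\bm e_1-\kappa_1\bm e_2=\zeta\,\kh\times\ph$, we find
\begin{align}
(1-z)\mathcal M_{12}={}&\frac1M\,\bar u\big[2\beta\kappa_1\,\bm\gamma\cdot\bm e_2+\eta z\,\bm\gamma\cdot\ph-i\zeta(\bm\gamma\cdot\ph-\gamma^0)\gamma_5\big]v\nonumber\\
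&+\bar u\,\Xi\big[2\eta+2i\zeta\gamma_5+\bm\alpha\cdot\big((1+z)\eta\,\ph+\beta\bm w\big)+i\zeta\,\bm\Sigma\cdot(\ph+\beta\kh)\big]v .
\end{align}

Let $L$ be the linear map that divides the $\kh$-component of a vector by $\gamma$ and leaves the other components unchanged. In the Dirac representation, each bilinear $\bar u\Gamma v/M$ reduces to a $2\times2$ matrix between rest-frame spinors:
\begin{gather}
1\to-\beta\,\bm\sigma\cdot\kh,\qquad\gamma_5\to1,\qquad\gamma^0\gamma_5\to1/\gamma,\qquad\bm\Sigma\cdot\bm q\to-\beta\,\bm q\cdot\kh,\nonumber\\
\bm\gamma\cdot\bm q\to\bm\sigma\cdot L\bm q,\qquad\bm\alpha\cdot\bm q\to\bm\sigma\cdot L^{-1}\bm q/\gamma,\qquad\bm\gamma\cdot\bm q\,\gamma_5\to i\beta\,\bm\sigma\cdot(\kh\times\bm q).
\end{gather}
The amplitude $\mathcal M_{21}$ follows by exchanging the gluons. Together they read
\begin{align}\label{both}
(1\mp z)\mathcal M_{12,21}\to{}&\frac{i\zeta}{\gamma}+\bm\sigma\cdot L(\beta\bm w+\eta z\ph)\nonumber\\
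&+2\gamma d\Big\{i\big[\eta(2-z^2\mp z)-2\beta^2\kappa_1\kappa_2\big]+\zeta\,\bm\sigma\cdot\Big[(\beta\mp y)\kh\mp\frac s\gamma\rh\Big]\Big\}.
\end{align}

The colour sum has diagonal weights $16/3$ and off-diagonal weights $-2/3$. Products of terms without the sign $\mp$ therefore receive the factor $\frac43(7+9z^2)/(1-z^2)^2$. The interference of the QCD term with the terms carrying $\mp$ receives $-\frac{64}3z/(1-z^2)^2$. To first order in $d$, the colour sum is thus proportional to the square of one matrix, obtained from Eq.~(\ref{both}) by replacing $\mp$ with $-c$, where $c=16z/(7+9z^2)$. This matrix is $\mathcal K=iS+\bm\sigma\cdot\bm W$, with
\begin{align}\label{SW}
S&=\frac\zeta\gamma+2\gamma d\,\big[\eta(h+\tau)-2\beta^2\kappa_1\kappa_2\big],&
\bm W&=L(\beta\bm w+\eta z\ph)+2\gamma d\,\zeta\,\bm U,\nonumber\\
h&=2-\beta^2-cz,&
\bm U&=(\beta-cy)\,\kh-\frac{cs}{\gamma}\,\rh .
\end{align}
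Note that $h=1/\gamma^2+7(1-z^2)/(7+9z^2)$ is positive. For real polarisation vectors $S$ and $\bm W$ are real, and the lepton distribution is
\begin{equation}\label{trace}
\tfrac12{\rm Tr}\big[(1+\bm\sigma\cdot\bm a)\mathcal K(1+\bm\sigma\cdot\bm b)\mathcal K^\dagger\big]
=S^2+W^2+(S^2-W^2)\,\bm a\cdot\bm b+2(\bm a\cdot\bm W)(\bm b\cdot\bm W)-2S\,\bm W\cdot(\bm a\times\bm b).
\end{equation}

Now set $\bm e_1=\bm e$ and define
\begin{equation}
\bm X=L\hat{\bm x}=\frac s\gamma\kh-y\rh,\qquad\bm Y=\bm X\cos2\phi+\nh\sin2\phi,\qquad\bm Y'=\nh\cos2\phi-\bm X\sin2\phi .
\end{equation}
These satisfy $X^2=1-\tau$ and $\bm X\cdot\bm U=\beta s/\gamma$. The two polarisation states of the second gluon give
\begin{align}\label{cases}
\bm e_2&=\bm e:&S&=2\gamma d\,(h-\tau\cos2\phi),&\bm W&=\frac\beta\gamma\kh+\beta s\,\bm Y,\nonumber\\
\bm e_2&=\ph\times\bm e:&S&=\frac1\gamma+2\gamma d\,\tau\sin2\phi,&\bm W&=\beta s\,\bm Y'+2\gamma d\,\bm U .
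\end{align}
Partial polarisation is a mixture of $\phi$ and $\phi+\pi/2$ with weights $(1\pm P)/2$.

For $q\bar q\to t\bar t$, the light-quark current acts as an unpolarised transverse polarisation vector $\varepsilon$ in the vertex $\slashed\varepsilon+\Xi(\slashed p_1+\slashed p_2)\slashed\varepsilon$. Its two states give $(S,\bm W)=(-2\gamma d\beta s,\bm X)$ and $(0,\nh)$. We add them with a weight $\lambda\ge0$ fixed by the parton densities, and put $\omega=\tau+\lambda$.

Summing Eq.~(\ref{trace}) over these states gives the distribution in $(\phi,\bm a,\bm b)$. Up to a factor independent of $\phi$, $\bm a$, $\bm b$ and $d$, it is
\begin{equation}\label{F}
F=F_0+d\,F_1,\qquad F_0=\bar F_0+P\tilde F_0,\qquad F_1=\bar F_1+P\tilde F_1 .
\end{equation}
The parts independent of $\phi$ are
\begin{equation}\label{Fbar}
\bar F_0=A+\bm a\cdot\mathsf C\,\bm b,\qquad\bar F_1=-4\,\bm G\cdot(\bm a\times\bm b),
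\end{equation}
where
\begin{align}\label{ACG}
\mathsf Q&=\frac{\beta^2}{\gamma^2}\kh\kh+\omega(\bm X\bm X+\nh\nh),&
A&=\frac1{\gamma^2}+{\rm tr}\,\mathsf Q=1-\beta^4+\omega(2-\tau),\nonumber\\
\mathsf C&=\Big(\frac1{\gamma^2}-{\rm tr}\,\mathsf Q\Big)\bm 1+2\mathsf Q,&
\bm G&=\beta h\,\kh+\bm U-\gamma\beta s\,\omega\bm X .
\end{align}
With $\{\bm u,\bm v\}=(\bm a\cdot\bm u)(\bm b\cdot\bm v)+(\bm a\cdot\bm v)(\bm b\cdot\bm u)$ and $B=2\tau\cos2\phi/\gamma^2$, the parts that depend on $\phi$ are
\begin{align}
\tilde F_0&=B\,(1-\bm a\cdot\bm b)+\frac{2\beta s}{\gamma}\big[\beta\{\kh,\bm Y\}-\bm Y'\cdot(\bm a\times\bm b)\big],\label{F0t}\\
\tilde F_1&=-4\big(\gamma\beta s\,h\,\bm Y-\beta\tau\cos2\phi\,\kh\big)\cdot(\bm a\times\bm b)+8\tau\sin2\phi\;\bm a\cdot\bm b+4\gamma\beta s\,\{\bm U,\bm Y'\}.\label{F1t}
\end{align}

Eq.~(\ref{Fbar}) is the known $2\to2$ result. As a check of Eq.~(\ref{SW}), we rewrote in terms of $\bm a$ and $\bm b$ the three correlations and form factors of Ref.~\cite{AV}, as listed in Appendix~A of Ref.~\cite{GMV}. They reproduce both components of $\bm G$ at $\lambda=0$, up to a common normalisation. The new CEDM signal is Eq.~(\ref{F1t}). It vanishes on averaging over $\phi$ or over either lepton direction, so it requires the jet and both spins together.

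The factor $\gamma$ in Eq.~(\ref{F1t}) has a simple origin. For two gluons of equal helicity, $\eta=1$ and $\zeta=\mp i$, and Eq.~(\ref{SW}) becomes
\begin{equation}
\mathcal K=\frac{\pm1+\beta\,\bm\sigma\cdot\kh}{\gamma}+2i\gamma d\,(h\mp\bm\sigma\cdot\bm U).
\end{equation}
The dipole term grows like $\gamma$ while the QCD term falls like $1/\gamma$, so their interference does not grow. The QCD amplitude for opposite helicities is of order one, but for unpolarised gluons it cannot interfere with this dipole term. Linear polarisation is a coherent sum of the two helicities of one gluon, and it allows precisely this interference.

Part of the new signal is captured by the single correlation
\begin{equation}\label{C9}
\mathcal C_9=\sin2\phi\;\;\nh\cdot(\bm a\times\bm b).
\end{equation}
Under $CP$ the vector $\kh$ is fixed, $\ph$ and $\bm e$ are reversed, and $\bm a\leftrightarrow-\bm b$. Each of $\sin2\phi$, $\nh$ and $\bm a\times\bm b$ then changes sign, so $\mathcal C_9$ is $CP$-odd. Under reflection in the production plane, $F_0$ is even while $F_1$ and $\mathcal C_9$ are odd. Cuts that respect this reflection therefore generate no asymmetry at $d=0$.

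Let $\av{\cdots}$ denote the uniform average over $\phi$, $\bm a$ and $\bm b$. We have $\av{|\sin2\phi|}=2/\pi$ and $\av{|\nh\cdot(\bm a\times\bm b)|}=\pi/8$. Only the $\nh$-component of the first term of Eq.~(\ref{F1t}) survives weighting with the sign of $\mathcal C_9$. The counting asymmetry is thus
\begin{equation}\label{A9}
\mathcal A_9=\frac{N(\mathcal C_9>0)-N(\mathcal C_9<0)}{N(\mathcal C_9>0)+N(\mathcal C_9<0)}=-\,\frac{P\,\gamma\beta s\,h}{A}\;d .
\end{equation}
It has the same sign over the whole phase space, and it grows linearly with $M$ at fixed angle. For comparison, the correlation $\epsilon(p_t,p_{\bar t},p_{l^+},p_{l^-})$ used by CMS \cite{CMS} is proportional to $\kh\cdot(\bm a\times\bm b)$. Its asymmetry has magnitude $\frac\pi2|d\,\bm G\cdot\kh|/A$, which does not grow.

\section{Sensitivity Analysis}\label{sens}

We fix $M$, $\theta$, $\xi$, $k_T$ and the pair rapidity, and with them $P$ and $\lambda$. Since $\av{F_0}=A$ and $\av{F_1}=0$, the normalised density is $F/A$. For an observable $O$ we define the information per event as
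\[
\iota[O]=\frac{(\partial_d\,{\rm E}[O])^2}{{\rm Var}[O]}\bigg|_{d=0}.
\]
For a counting asymmetry this is $(\partial_d\mathcal A)^2$. With a large number $N$ of events, the sensitivity at $n_{cl}$ standard deviations is
\begin{equation}\label{reach}
\left|\frac{d_g}{\Lambda}\right|=\frac{n_{cl}}{m\sqrt{N\,\iota[O]}} .
\end{equation}
By the Cauchy--Schwarz inequality, $\iota[O]$ is at most the Fisher information
\begin{equation}\label{fisher}
I(P)=\frac1A\av{\frac{F_1^2}{F_0}},
\end{equation}
and $O=F_1/F_0$ attains this value \cite{AS}. This observable is given explicitly by Eqs.~(\ref{F})--(\ref{F1t}).

An observable independent of $\phi$ sees only $\bar F_0+d\bar F_1$, so its information is at most $I(0)$. At leading power this class contains $\mathcal C_1,\dots,\mathcal C_8$ of Ref.~\cite{TG}, the CMS correlations, the spin correlations of Ref.~\cite{BHS} and the optimal observable of Ref.~\cite{PSY}. The benchmark $I(0)$ is a generous one, because it assumes perfect reconstruction and knowledge of $\xi$, $k_T$ and the pair rapidity.

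To state the result, define $\mathcal G=|\bm G|^2$ and
\begin{align}
\mathcal H&=\frac12\Big|\gamma\beta s\,h\bm X-\beta\tau\kh-\frac{2\tau}{\gamma^2A}\bm G\Big|^2+\frac12\gamma^2\tau h^2+\frac32\tau^2+\gamma^2\tau\Big(1-\frac\tau2\Big)U^2,\label{H}\\
\rho&=1-\frac2A\min\Big\{\frac1{\gamma^2},\ \omega,\ \frac{\beta^2}{\gamma^2}+\omega(1-\tau)\Big\},\qquad
\Phi(\rho)=\frac{3({\rm artanh}\,\rho-\rho)}{\rho^3}.\label{rho}
\end{align}
Then $\mathcal H>0$ and $0<\rho<1$. Our main result is that, for all $0<\beta<1$, $s>0$, $\lambda\ge0$ and $0\le P<1$,
\begin{align}
I(0)&\le\frac{32}{9A^2}\,\Phi(\rho)\,\mathcal G,\label{upper}\\
I(P)&\ge\frac{32}{9A^2}\,\big(\mathcal G+P^2\mathcal H\big),\label{lower}\\
I(P)-I(0)&\ge\frac{32}{9A^2}\,\frac{P^2\mathcal H}{1+\frac95\rho^2}.\label{gain}
\end{align}
Eq.~(\ref{gain}) shows that the benchmark is strictly exceeded whenever $P>0$. Eqs.~(\ref{upper}) and (\ref{lower}) give
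\begin{equation}\label{ratio}
\frac{I(P)}{I(0)}\ge\frac{1+P^2\,\mathcal H/\mathcal G}{\Phi(\rho)}\qquad(\mathcal G\neq0).
\end{equation}
The proof uses three preliminary facts.

The first is that the operator norm of $\mathsf C$ is at most $\rho A$. Let $w_i\ge0$ be the eigenvalues of $\mathsf Q$. The corresponding eigenvalues $C_i$ of $\mathsf C$ obey
\[
A+C_i=2(\gamma^{-2}+w_i),\qquad A-C_i=2({\rm tr}\,\mathsf Q-w_i).
\]
One of the $w_i$ equals $\omega$, and the other two add up to $\beta^2/\gamma^2+\omega(1-\tau)$. Hence $A-|C_i|\ge(1-\rho)A$. It follows that $\bar F_0>0$. At $P=1$ the function $F_0$ is a sum of squared amplitudes for every $\phi$, so we also have $|\tilde F_0|\le\bar F_0$.

The second concerns bilinear forms $D=\bm a\cdot\mathsf D\,\bm b$, where $\mathsf D$ may depend on $\phi$. A product of an odd number of such forms averages to zero, because it is odd under $\bm a\to-\bm a$. For $j=0,1,2,\dots$ we also have
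\begin{equation}\label{moments}
\av{D^2}=\frac19\av{{\rm tr}\,\mathsf D^T\mathsf D},\qquad
\av{D^2(\bm a\cdot\mathsf C\bm b)^{2j}}\le\frac{3(\rho A)^{2j}}{2j+3}\av{D^2}.
\end{equation}
To see the inequality, fix $\bm a$ and $\phi$. H\"older's inequality bounds the $\bm b$-average of $(\bm u\cdot\bm b)^2(\bm v\cdot\bm b)^{2j}$ by $u^2v^{2j}/(2j+3)$. Take $\bm u=\mathsf D^T\bm a$ and $\bm v=\mathsf C\bm a$, and note that $|\bm v|\le\rho A$ and that $(\bm u\cdot\bm b)^2$ averages to $u^2/3$.

We apply the equality in Eq.~(\ref{moments}) to $\bar F_1$ and to the bilinear form $\Delta=\tilde F_1-(B/A)\bar F_1$. This gives
\begin{equation}\label{norms}
\av{\bar F_1^2}=\frac{32}9\mathcal G,\qquad\av{\Delta^2}=\frac{32}9\mathcal H .
\end{equation}
Indeed, a term $-4\bm v\cdot(\bm a\times\bm b)$ contributes $32v^2$ to ${\rm tr}\,\mathsf D^T\mathsf D$. This yields $\mathcal G$ and the first two terms of $\mathcal H$. The symmetric part of $\Delta$ has the matrix $4[2\tau\sin2\phi\,\bm 1+\gamma\beta s(\bm U\bm Y'+\bm Y'\bm U)]$. Since $\bm U\cdot\bm Y'=-\beta s\sin2\phi/\gamma$, it contributes $32[3\tau^2\sin^22\phi+\gamma^2\tau U^2Y'^2]$. Averaging over $\phi$ with $\av{Y'^2}=1-\tau/2$ yields the last two terms of $\mathcal H$.

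The third fact is the algebraic identity
\begin{equation}\label{pair}
\frac12\sum_\pm\frac{(u_1\pm Pv_1)^2}{u_0\pm Pv_0}=\frac{u_1^2}{u_0}+P^2\,\frac{(u_0v_1-v_0u_1)^2}{u_0\,(u_0^2-P^2v_0^2)} .
\end{equation}
It applies to our averages because $\tilde F_0$, $\tilde F_1$ and $B$ all change sign under $\phi\to\phi+\pi/2$.

We now prove Eq.~(\ref{upper}). Expand $1/\bar F_0$ as a geometric series in $\bm a\cdot\mathsf C\bm b/A$, which converges uniformly because $\rho<1$. The odd terms drop out, and Eq.~(\ref{moments}) gives
\begin{equation}
I(0)=\frac1{A^2}\sum_{j\ge0}\frac{\av{\bar F_1^2(\bm a\cdot\mathsf C\bm b)^{2j}}}{A^{2j}}
\le\frac{\av{\bar F_1^2}}{A^2}\sum_{j\ge0}\frac{3\rho^{2j}}{2j+3}=\frac{32\,\mathcal G}{9A^2}\,\Phi(\rho).
\end{equation}

For Eq.~(\ref{lower}), take the observable $O=F_1/(A+PB)$, which is bilinear in the lepton directions. Its SM mean vanishes by reflection symmetry. Since $F_0-(A+PB)$ is bilinear, the variance of $O$ equals its response $\partial_d{\rm E}[O]$. Both are $\av{F_1^2/(A+PB)}/A$. Eq.~(\ref{pair}) with $(u_0,v_0,u_1,v_1)=(A,B,\bar F_1,\tilde F_1)$ then gives
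\begin{equation}
I(P)\ge\iota[O]=\frac{\av{\bar F_1^2}}{A^2}+P^2\av{\frac{\Delta^2}{A^2-P^2B^2}}\ge\frac{32}{9A^2}(\mathcal G+P^2\mathcal H).
\end{equation}

For Eq.~(\ref{gain}), put $Z=\bar F_0\tilde F_1-\tilde F_0\bar F_1$. We use Eq.~(\ref{pair}) with $(u_0,v_0)=(\bar F_0,\tilde F_0)$, followed by the Cauchy--Schwarz inequality:
\begin{equation}\label{exact}
I(P)-I(0)=\frac{P^2}{A}\av{\frac{Z^2}{\bar F_0(\bar F_0^2-P^2\tilde F_0^2)}}
\ge\frac{P^2}{A}\av{\frac{Z^2}{\bar F_0^3}}
\ge\frac{P^2}{A}\,\frac{\av{\Delta Z}^2}{\av{\Delta^2\bar F_0^3}} .
\end{equation}
Dropping odd products of bilinear forms, we find
\begin{align}
\av{\Delta Z}&=\av{\Delta\,(A\tilde F_1-B\bar F_1)}=A\av{\Delta^2},\nonumber\\
\av{\Delta^2\bar F_0^3}&=A^3\av{\Delta^2}+3A\av{\Delta^2(\bm a\cdot\mathsf C\bm b)^2}\le A^3\Big(1+\frac95\rho^2\Big)\av{\Delta^2}.
\end{align}
Together with Eq.~(\ref{norms}), this proves Eq.~(\ref{gain}).

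The size of the gain is governed by $\mathcal H/\mathcal G$. At $\theta=90^\circ$ we have $c=0$, and therefore
\begin{equation}
\mathcal G=\beta^2(3-2\beta^2-\lambda)^2,\qquad\mathcal H\ge\gamma^2\beta^2(2-\beta^2).
\end{equation}
For $\lambda\le2$, which covers any $q\bar q$ fraction up to $60\%$, Eq.~(\ref{ratio}) becomes
\begin{equation}\label{central}
\frac{I(P)}{I(0)}\ge\frac1{\Phi(\rho)}\left[1+P^2\,\frac{\gamma^4(\gamma^2+1)}{(\gamma^2+2)^2}\right].
\end{equation}
For $\gamma^2\ge2$ we have $1-\rho=2/(\gamma^2A)$ with $A$ bounded, so $\Phi(\rho)=O(\ln\gamma)$. The ratio is therefore unbounded, and it grows at least like $P^2\gamma^2/\ln\gamma$.

The gain is not confined to $90^\circ$. For gluon fusion ($\lambda=0$), Eqs.~(\ref{ACG}) and (\ref{H}) give
\begin{equation}
\frac{\mathcal H}{\mathcal G}\to\frac{196\,s^2}{441-416\,y^2}\quad(\beta\to0),\qquad\qquad
\frac{\mathcal H}{\mathcal G}\to\frac{49\,(1+y^2)}{y^2(7+9y^2)^2}\quad(\gamma\to\infty,\ y\ne0).
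\end{equation}
Table~\ref{tab} lists values at intermediate masses, obtained by direct substitution.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$M$ (GeV) & $|\cos\theta|$ & $A$ & $\mathcal G$ & $\mathcal H$ & $\rho$ & $\iota_{\rm count}$ & $I(0)\le$ & $I(0.8)\ge$ & $I(0.8)/I(0)\ge$\\
\hline
489 & 0 & 1.500 & 2.000 & 1.903 & 0.333 & 2.19 & 3.39 & 5.08 & 1.50\\
$(\gamma^2=2)$ & 1/2 & 1.359 & 1.165 & 1.106 & 0.448 & 1.46 & 2.56 & 3.60 & 1.40\\
 & 3/4 & 1.140 & 0.583 & 0.473 & 0.616 & 0.93 & 2.10 & 2.42 & 1.15\\
\hline
692 & 0 & 1.375 & 1.688 & 4.597 & 0.636 & 2.20 & 4.28 & 8.70 & 2.03\\
$(\gamma^2=4)$ & 1/2 & 1.246 & 0.790 & 2.188 & 0.599 & 1.25 & 2.34 & 5.01 & 2.14\\
 & 3/4 & 0.986 & 0.316 & 0.702 & 0.493 & 0.80 & 1.36 & 2.79 & 2.05\\
\hline
1038 & 0 & 1.198 & 1.328 & 10.07 & 0.814 & 2.28 & 5.96 & 19.2 & 3.23\\
$(\gamma^2=9)$ & 1/2 & 1.099 & 0.859 & 4.016 & 0.798 & 1.08 & 4.41 & 10.1 & 2.29\\
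 & 3/4 & 0.836 & 0.298 & 0.999 & 0.734 & 0.67 & 2.35 & 4.76 & 2.03\\
\hline
\end{tabular}
\caption{Information on $d=m\,d_g/\Lambda$ per tagged event in gluon fusion, for $m=173$~GeV and full lepton acceptance. The column $\iota_{\rm count}$ refers to the counting asymmetry of $\epsilon(p_t,p_{\bar t},p_{l^+},p_{l^-})$. The last three columns are Eqs.~(\ref{upper}), (\ref{lower}) and (\ref{ratio}), with the bounds rounded conservatively. By Eq.~(\ref{Pbound}), $P>0.8$ holds for every jet with $\xi\le0.28$.}
\label{tab}
\end{table}

As an example, consider $N$ tagged events at $M=1038$~GeV and $90^\circ$. By Eq.~(\ref{reach}), no observable independent of $\phi$ has a $5\sigma$ sensitivity better than $|d_g/\Lambda|=1.18\times10^{-2}~{\rm GeV}^{-1}/\sqrt N$. The bilinear observable $F_1/(A+PB)$ already reaches $0.66\times10^{-2}~{\rm GeV}^{-1}/\sqrt N$.

The result extends in three ways.
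\begin{enumerate}
\item \emph{The whole sample.} The distribution of the variables held fixed above has no term linear in $d$. The information of a sample is therefore the sum of the informations of its events. Using $F_1/F_0$ for tagged events and the old observable for the rest strictly increases the total, for any parton densities and any collider energy.
\item \emph{Cuts.} Eq.~(\ref{pair}) holds point by point in $\bm a$ and $\bm b$, and $Z$ is a non-zero polynomial in $\bm a$, $\bm b$, $\cos2\phi$ and $\sin2\phi$. The gain thus stays strictly positive under any reflection-symmetric acceptance that does not depend on $\phi$. At leading power, the cuts of Ref.~\cite{TG} are of this kind.
\item \emph{Hadronic decays.} For spin analysers whose analysing powers have product $\alpha\le1$ \cite{Tweedie,Bahl}, every bilinear term in $F$ is multiplied by $\alpha$. The same proof gives Eqs.~(\ref{upper})--(\ref{gain}) with an overall factor $\alpha^2$ and with $\rho\to\alpha\rho$. Since $\Phi$ is increasing, the ratios in Table~\ref{tab} remain valid for lepton-plus-jets events.
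\end{enumerate}

Only a fraction of top pairs carry a useful jet, so the inclusive gain is smaller than the gain per tagged event. The following estimate is for orientation only and is not part of the proof. Take a gluon density $xg(x)\propto x^{-\nu}$, keep only gluon jets, and work to first order in $\alpha_s$. Counting untagged events as zero, the mean of $P^2$ from both beams is
\begin{equation}
\overline{P^2}\simeq\frac{12\alpha_s}{\pi}\,\ln\frac{k_T^{\max}}{k_T^{\min}}\int_0^1d\xi\,\frac{\xi^{\nu-1}(1-\xi)^3}{(1-\xi+\xi^2)^2}.
\end{equation}
For $\alpha_s=0.118$ and $20<k_T<100$~GeV, this is $0.25$ for $\nu=1$ and $0.06$ for $\nu=2$. Quark jets add to it. The ratio $\mathcal H/\mathcal G$ ranges from $0.8$ to $7.6$ in Table~\ref{tab}, so we expect an inclusive gain of some tens of per cent in information.

\section{Summary}\label{summary}

We have shown that the optimal observable of the $2\to2$ process does not exhaust the sensitivity of top-pair events to the CEDM. The azimuth of one recoil jet, combined with both top spins, carries the additional T-odd signal of Eq.~(\ref{F1t}). The correlation $\mathcal C_9$ isolates part of it, with the counting asymmetry of Eq.~(\ref{A9}), which grows linearly with the pair mass.

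Eq.~(\ref{gain}) proves that this signal gives strictly more information than any observable blind to the recoil direction, including those of Refs.~\cite{TG,CMS,BHS,PSY}, for any parton densities. At all the points of Table~\ref{tab} with $M=692$ and $1038$~GeV, the information per tagged event is more than doubled. The sensitivity to $d_g/\Lambda$ from those events improves by at least a factor of $1.4$, and by about $1.8$ at the best point. At $90^\circ$ the improvement grows without bound with the mass.

These statements hold at tree level and at leading power in $k_T$. We have not folded the bounds with fitted parton densities. Nor have we included multiple emissions or detector effects, both of which will dilute the polarisation. We therefore quote no new limit for a given luminosity. Obtaining one requires a $t\bar tj$ simulation that retains the polarisation of the initial-state gluon, and Eqs.~(\ref{F})--(\ref{F1t}) supply the observable for such a study.

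\end{document}
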